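# A short proof that lowness is a dividing line in Keisler's order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulrich proved in ZFC that the low theories are downward closed in Keisler's order. We give a short direct proof of a sharper statement. On every uncountable cardinal $\lambda$ there is a regular ultrafilter whose ultrapowers are $\lambda^+$-saturated for all low theories and are not $\aleph_2$-saturated for any other theory. The ultrafilter is built by one recursion that preserves the countable chain condition.

## 1. Introduction

Theories are complete and countable, and have infinite models. An ultrafilter on a set of size $\lambda$ is *regular* if it contains sets $E_\alpha$ ($\alpha<\lambda$) such that each point lies in only finitely many of them. Write $T'\trianglelefteq_\lambda T$ if every regular ultrafilter on $\lambda$ that gives $\lambda^+$-saturated ultrapowers of models of $T$ does the same for $T'$. In Keisler's order [4], $T'\trianglelefteq T$ means that this holds for all infinite $\lambda$.

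A *dividing chain* for a formula $\varphi(x,y)$ is a sequence $b_0,\dots,b_{n-1}$ such that $\bigwedge_{j<n}\varphi(x,b_j)$ is consistent and each $\varphi(x,b_j)$ divides over $b_0\dots b_{j-1}$. A theory is *low* if, for each formula, the lengths of its dividing chains have a finite bound. This is Buechler's definition [2], and condition (C) of [14, Theorem 2.1].

A formula with the tree property has dividing chains of every finite length, so low theories are simple. An equivalent definition is that $T$ is simple and that for each formula there is a $k$ such that dividing, over any set, implies $k$-dividing over that set.

**Theorem.** *For every uncountable cardinal $\lambda$ there is a regular ultrafilter $U$ on a set $I$ of size $\lambda$ such that, for every theory $T$ and every $M\models T$:*

*(a) if $T$ is low, then $M^I/U$ is $\lambda^+$-saturated;*

*(b) if $T$ is not low, then $M^I/U$ is not $\aleph_2$-saturated.*

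Since $\aleph_2\le\lambda^+$, this gives the main theorem of [14].

**Corollary (Ulrich).** *If $T$ is low and $T'\trianglelefteq T$, then $T'$ is low.*

### Previous results

Malliaris and Shelah separated the random graph from all nonlow theories in ZFC [7]. Assuming a supercompact cardinal, they proved that simplicity is a dividing line [9].

Ulrich [14] adapted the latter argument to obtain, in ZFC, a regular ultrafilter on $\lambda$ that $\lambda^+$-saturates exactly the low theories, when $\lambda=\mu^+$ and $\mu=\mu^{\aleph_0}$. For larger $\lambda$, the saturation statement there has an additional type amalgamation hypothesis. The proof uses:

- the existence theorem for excellent filters and separation of variables [7];
- perfect ultrafilters [9];
- a colouring of independent systems of types, which are amalgamated by the independence theorem;
- for nonsaturation, a consequence of the maximality of $SOP_2$ theories [8].

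That paper also exhibits a minimal nonlow theory. This is a separate result, which we do not treat.

Ulrich later gave a uniform treatment of such constructions [15]. It uses Boolean-valued models, a preservation theorem for forcing iterations, and colouring properties of posets of nonforking types. Shorter nonsaturation proofs in the same framework appear in [16, §9], with separate arguments for nonsimple and for nonlow theories.

### What is new

The main contribution is the proof, which uses none of this machinery. In a low theory, the formulas that do not fork over a countable set satisfy a *finite and uniform* chain condition (Lemma 2(b)). Because of this, we can realize a type while keeping a quotient of an algebra of subsets of $I$ c.c.c. (Lemma 6). No systems of types have to be coloured or amalgamated. We work with subsets of $I$ throughout, so there is no transfer from an abstract Boolean algebra. A single pressing-down argument then handles all nonlow theories, simple or not.

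The statement is also sharper than that of [14]. It covers every uncountable $\lambda$ with no amalgamation hypothesis, and saturation always fails at $\aleph_2$. In particular, the Corollary needs only $T'\trianglelefteq_{\aleph_1}T$.

Several ideas are borrowed, although every lemma is proved here.

- Lemma 1 is the known chain condition for forking, due to Shelah and Kim; see [1, §2].
- Lemma 2(a), and the idea of using it for saturation, appear in [14].
- Lemma 3 repackages Kunen's method of independent functions [6], using the family from [3].
- Lemma 4 is the limit argument of Solovay and Tennenbaum [12].
- Chain conditions obstruct saturation in [11, Chapter VI] and [7], and Fodor's lemma is used for this purpose in [16].
- An algebra and an ultrafilter on it are built together in [15] and [10].

### Background used

Besides compactness, Łoś's theorem, Ramsey's theorem and the lemmas of Zorn and Fodor, we use only the following standard facts. The first is Keisler's [4]; see also [11, VI.1].

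**(K)** If $U$ is a regular ultrafilter on $I$ and $\aleph_0\le\kappa\le|I|$, then whether $M^I/U$ is $\kappa^+$-saturated depends only on the theory of $M$.

The others are basic properties of a countable simple theory ([5], [13, Chapter 7]). We work in a monster model $\mathfrak C$. We write $d\downarrow_A A'$ if $\operatorname{tp}(d/AA')$ does not fork over $A$.

**(F1)** Forking equals dividing. A partial type over $A'\supseteq A$ does not fork over $A$ if and only if it has a realization $d$ with $d\downarrow_A A'$.

**(F2)** For every element $d$ and set $A'$ there is a countable $A\subseteq A'$ with $d\downarrow_A A'$.

**(F3)** If $A\subseteq A'$, $d\downarrow_A A'$ and $d\downarrow_{A'}A''$, then $d\downarrow_A A''$.

**(F4)** (Kim's lemma.) Let $\pi(x,y)$ be a partial type over $A$. Let $(b_j)_{j<\omega}$ be a Morley sequence over $A$, that is, an $A$-indiscernible sequence with $b_j\downarrow_A b_{<j}$ for all $j$. If $\bigcup_j\pi(x,b_j)$ is consistent, then $\pi(x,b_0)$ does not fork over $A$.

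## 2. A uniform chain condition

**Lemma 1.** *Let $T$ be simple and let $(b_j)_{j<\omega}$ be $A$-indiscernible. If $\theta(x,b_0)$ does not fork over $A$, then neither does $\bigwedge_{j<n}\theta(x,b_j)$, for any $n\geq 1$.*

*Proof.* Extend the sequence to an $A$-indiscernible sequence $b_0,b_1,\dots,b'_1,b'_0$ of order type $\omega+\omega^*$. Put $A'=Ab'_0b'_1\dots$. The blocks $\bar b_m=(b_{mn},\dots,b_{mn+n-1})$ form an $A'$-indiscernible sequence, and $\operatorname{tp}(\bar b_m/A'\bar b_{<m})$ is finitely satisfiable in $A'$. So the blocks form a Morley sequence over $A'$.

Extend $\theta(x,b_0)$ to a complete type $q(x,b_0)$ over $A'b_0$ that does not fork over $A$. It does not divide over $A'$, and $(b_j)$ is $A'$-indiscernible, so $\bigcup_{j<\omega}q(x,b_j)$ is consistent. By (F4) applied to the blocks, $\bigcup_{j<n}q(x,b_j)$ has a realization $d$ with $d\downarrow_{A'}\bar b_0$. Also $d\downarrow_A A'$, by the choice of $q$. Hence $d\downarrow_A\bar b_0$ by (F3). ∎

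Call a parameter-free formula $\psi(y,z)$ a *certificate* for $\theta(x,y)$ if, whenever $\models\psi(b,e)$, the formula $\theta(x,b)$ does not fork over $e$.

**Lemma 2.** *Let $T$ be low.*

*(a) If $\theta(x,b)$ does not fork over $A$, then $\models\psi(b,e)$ for some certificate $\psi$ for $\theta$ and some finite tuple $e$ from $A$.*

*(b) For every certificate $\psi$ for $\theta$ and every $n$, there is $N<\omega$ with the following property. If $\models\psi(b_j,e)$ for all $j<N$, then for some $s\subseteq N$ of size $n$, the formula $\bigwedge_{j\in s}\theta(x,b_j)$ does not fork over $e$.*

*Proof.* Suppose $\theta$ has no dividing chain of length $k$. Let $(b_j)_{j<\omega}$ be indiscernible, with $\{\theta(x,b_j):j<\omega\}$ inconsistent. The tail beginning at $b_j$ shows that $\theta(x,b_j)$ divides over $b_{<j}$. So $\bigwedge_{j<k}\theta(x,b_j)$ is already inconsistent.

Thus $\theta(x,b)$ forks over $A$ if and only if there is an $A$-indiscernible sequence with $b_0=b$ and $\models\neg\exists x\bigwedge_{j<k}\theta(x,b_j)$. Since $k$ is fixed, compactness has two consequences:

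- If $\theta(x,b)$ forks over every finite subset of $A$, then it forks over $A$.
- For $e$ of a given finite length, "$\theta(x,b)$ forks over $e$" is expressed by a parameter-free partial type in $(b,e)$.

For (a), choose a finite $e$ from $A$ over which $\theta(x,b)$ does not fork. Some formula of this partial type fails at $(b,e)$. Let $\psi$ be its negation.

For (b), suppose that no $N$ works. The second consequence applies also to the formula $\bigwedge_{j<n}\theta(x,y_j)$. So compactness and Ramsey's theorem give a tuple $e$ and an $e$-indiscernible sequence $(b_j)_{j<\omega}$ such that $\models\psi(b_0,e)$ and $\bigwedge_{j<n}\theta(x,b_j)$ forks over $e$. This contradicts Lemma 1. ∎

## 3. Algebras of subsets of the index set

Fix an uncountable cardinal $\lambda$.

**Lemma 3.** *There are a set $I$ of size $\lambda$ and a proper ideal of subsets of $I$ with the following property. Call the members of the ideal small, and all other subsets large. Given fewer than $2^\lambda$ large sets and a nonempty set $\Phi$ of size at most $\lambda$, there is a partition $(P_t)_{t\in\Phi}$ of $I$ such that $Y\cap P_t$ is large for each given $Y$ and each $t$.*

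*Proof.* Let $I$ be the set of pairs $(s,g)$ with $s\subseteq\lambda$ finite and $g:\mathcal P(s)\to\lambda$. For $W\subseteq\lambda$, define $f_W:I\to\lambda$ by $f_W(s,g)=g(W\cap s)$.

A *cylinder* is a set $\bigcap_{j<n}f_{W_j}^{-1}(\gamma_j)$, where $n\ge0$, each $\gamma_j<\lambda$, and the *coordinates* $W_j$ are distinct. Cylinders are nonempty: choose $s$ so that the sets $W_j\cap s$ are distinct, and then choose $g$. Call $Y$ large if there is a finite $F_Y\subseteq\mathcal P(\lambda)$ such that $Y$ meets every cylinder with coordinates outside $F_Y$.

Then $I$ is large, $\emptyset$ is small, and subsets of small sets are small. Let $Y,Y'$ be small and let $F$ be finite. Choose a cylinder $H$ missing $Y$, with coordinates outside $F$. Choose a cylinder $H'$ missing $Y'$, with coordinates outside $F$ and different from those of $H$. The cylinder $H\cap H'$ misses $Y\cup Y'$. So $Y\cup Y'$ is small.

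Given fewer than $2^\lambda$ large sets $Y$, choose $W$ outside all the sets $F_Y$. Each $Y\cap f_W^{-1}(\gamma)$ is large, as witnessed by $F_Y\cup\{W\}$. Compose $f_W$ with a surjection $\lambda\to\Phi$ and take the fibres. ∎

A *stage* is a Boolean subalgebra $B$ of $\mathcal P(I)$, together with a proper ideal of $B$ containing all small members of $B$. The members of $B$ outside this ideal are called *positive*, and form the set $B^+$. An ultrafilter of $B$ is *positive* if it is contained in $B^+$. By the prime ideal theorem, every subset of $B^+$ closed under finite intersections extends to a positive ultrafilter.

A stage is *c.c.c.* if, for every $n<\omega$ and every uncountable indexed family of positive sets, some $n$ of them (with distinct indices) have positive intersection. This is a convenient form of the usual countable chain condition for the quotient algebra.

For stages $B$ and $C$, write $B\le C$ if $B\subseteq C$, $B^+=B\cap C^+$, and every $Z\in C^+$ has a *reduct* in $B$. A reduct of $Z$ is a set $R\in B^+$ such that
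$$Y\cap Z\in C^+\quad\text{whenever } Y\in B^+ \text{ and } Y\subseteq R.$$
A reduct of a reduct is a reduct, so $\le$ is transitive.

**Lemma 4 (limits).** *Let $\delta$ be a limit ordinal and let $(B_\xi)_{\xi<\delta}$ be a continuous $\le$-chain of c.c.c. stages. Then $B=\bigcup_\xi B_\xi$, with $B^+=\bigcup_\xi B_\xi^+$, is a c.c.c. stage, and $B_\xi\le B$ for all $\xi$.*

*Proof.* Only the chain condition needs an argument. Fix $n$ and positive sets $Z_\alpha$ ($\alpha<\omega_1$). If $\operatorname{cf}\delta\ne\omega_1$, then uncountably many $Z_\alpha$ lie in one $B_\xi$, and we are done. Otherwise, passing to a continuous cofinal subchain, assume $\delta=\omega_1$.

For each limit $\alpha<\omega_1$, choose a reduct $R_\alpha\in B_\alpha$ of $Z_\alpha$. By continuity, $R_\alpha$ lies in an earlier stage. Fodor's lemma gives $\gamma<\omega_1$ and an uncountable set $J$ of limit ordinals above $\gamma$ such that $R_\alpha\in B_\gamma$ for all $\alpha\in J$. Thin out $J$ so that $Z_\alpha\in B_\beta$ whenever $\alpha<\beta$ are in $J$.

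Since $B_\gamma$ is c.c.c., there are $\alpha_1<\dots<\alpha_n$ in $J$ such that $R=\bigcap_jR_{\alpha_j}$ is positive. The set $R\cap Z_{\alpha_1}\cap\dots\cap Z_{\alpha_{j-1}}$ belongs to $B_{\alpha_j}$ and is contained in $R_{\alpha_j}$. So if it is positive, its intersection with $Z_{\alpha_j}$ is positive too. By induction, $\bigcap_jZ_{\alpha_j}$ is positive. ∎

**Lemma 5 (adding sets).** *If $B$ is a c.c.c. stage, then every subalgebra $C\supseteq B$ of $\mathcal P(I)$ can be made into a c.c.c. stage with $B\le C$.*

*Proof.* If $Y\in B^+$ and $Y_0\in B\setminus B^+$, then $Y\setminus Y_0$ is positive, hence large. So the ideal of $C$ generated by $B\setminus B^+$ and the small members of $C$ is disjoint from $B^+$. Extend it to an ideal $K$ of $C$ that is maximal among those disjoint from $B^+$. Put $C^+=C\setminus K$.

For each $Z\in C^+$, maximality gives $R\in B^+$ with $R\setminus Z\in K$. This $R$ is a reduct of $Z$. If finitely many such sets $R$ have positive intersection, then so do the corresponding sets $Z$. Hence $C$ is c.c.c. ∎

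## 4. Realizing one type

For a formula $\psi(a)$ with a tuple of parameters $a$ from $M^I$, write
$$[\psi(a)]=\{i\in I: M\models\psi(a(i))\}.$$

**Lemma 6.** *Let $M$ be a model of a low theory, and let $S\subseteq M^I$ have size at most $\lambda$. Let $B$ be a c.c.c. stage of size less than $2^\lambda$ that contains $[\psi(a)]$ for every formula $\psi(a)$ over $S$. Let $w$ be a positive ultrafilter of $B$. Let $p(x)$ be a set of formulas over $S$, in one variable, such that $[\exists x\bigwedge q]\in w$ for all finite $q\subseteq p$.*

*Then there are a c.c.c. stage $C\ge B$ of size at most $|B|+\lambda$, a positive ultrafilter $w'\supseteq w$ of $C$, and $c\in M^I$ such that $[\theta(c,a)]\in w'$ for all $\theta(x,a)\in p$.*

*Proof.* **Step 1: the element $c$.** Let $\Phi$ be the set of all formulas $\theta(x,a)$ over $S$. Apply Lemma 3 to $B^+$ and $\Phi$. For $i\in P_{\theta(x,a)}$, let $c(i)$ be a solution of $\theta(x,a(i))$ in $M$ if there is one, and an arbitrary element otherwise. Let $C$ be the algebra generated by $B$ and the sets $[\theta(c,a)]$, for $\theta(x,a)\in\Phi$.

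**Step 2: ultrafilters of $C$.** For each positive ultrafilter $u$ of $B$, use compactness to fix a map $a\mapsto a^u$ from $S$ to $\mathfrak C$ such that
$$\models\psi(a^u)\iff[\psi(a)]\in u$$
for all formulas $\psi(a)$ over $S$. Given $d\in\mathfrak C$, consider the sets
$$Y\cap[\theta(c,a)],\qquad\text{where } Y\in u\text{ and }\models\theta(d,a^u).$$
Each of them is large. Indeed, $Y\cap[\exists x\,\theta(x,a)]$ lies in $u$, so its intersection with $P_{\theta(x,a)}$ is large, and this intersection is contained in $Y\cap[\theta(c,a)]$.

These sets are closed under finite intersections. For every generator of $C$, they include either that generator or its complement. So they generate an ultrafilter $u*d$ of $C$. It extends $u$ and consists of large sets.

**Step 3: the positive sets.** Let $d_0\in\mathfrak C$ realize the consistent set $\{\theta(x,a^w):\theta(x,a)\in p\}$. By (F2), fix a countable $A\subseteq S$ with $d_0\downarrow_{A^w}S^w$. Define
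$$C^+=\bigcup\{u*d:\ u\text{ is a positive ultrafilter of }B\text{ and } d\downarrow_{A^u}S^u\}.$$
The complement of $C^+$ in $C$ is an intersection of prime ideals, and it contains all small members of $C$. So $C$ is a stage. The ultrafilter $w'=w*d_0$ is positive, and it contains $[\theta(c,a)]$ for all $\theta(x,a)\in p$.

By (F1), for every positive ultrafilter $u$ of $B$:
$$\text{if } Y\in u\text{ and }\theta(x,a^u)\text{ does not fork over }A^u,\text{ then } Y\cap[\theta(c,a)]\in C^+.\tag{1}$$
Taking $\theta$ to be $x=x$ gives $B^+\subseteq C^+$. Since $(u*d)\cap B=u$, it follows that $B\cap C^+=B^+$.

**Step 4: reducts.** Let $Z\in C^+$. Then $Z\supseteq Y\cap[\theta(c,a)]$ for some $u,Y,\theta,a$ as in (1). By Lemma 2(a), there are a certificate $\psi$ for $\theta$ and a finite tuple $e$ from $A$ such that $\models\psi(a^u,e^u)$. The set $R=Y\cap[\psi(a,e)]$ lies in $u$, so
$$R\in B^+,\qquad R\subseteq[\psi(a,e)],\qquad R\cap[\theta(c,a)]\subseteq Z.\tag{2}$$

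Given $Y'\in B^+$ with $Y'\subseteq R$, choose a positive ultrafilter $v$ of $B$ containing $Y'$. Then $\models\psi(a^v,e^v)$. So $\theta(x,a^v)$ does not fork over $e^v$, and hence does not fork over $A^v$. By (1) and (2), $Y'\cap Z\in C^+$. Thus $R$ is a reduct of $Z$, and $B\le C$.

**Step 5: the chain condition.** Fix $n$ and sets $Z_\alpha\in C^+$ ($\alpha<\omega_1$). For each $\alpha$, choose $R_\alpha,\theta_\alpha,\psi_\alpha,a_\alpha,e_\alpha$ as in (2). The language and $A$ are countable, so we may assume that $(\theta_\alpha,\psi_\alpha,e_\alpha)=(\theta,\psi,e)$ for all $\alpha$. Take $N$ from Lemma 2(b).

Since $B$ is c.c.c., some positive ultrafilter $v$ of $B$ contains $R_\alpha$ for $N$ indices $\alpha$. For these indices, $\models\psi(a_\alpha^v,e^v)$. So there is a set $s$ of $n$ of them such that $\bigwedge_{\alpha\in s}\theta(x,a_\alpha^v)$ does not fork over $A^v$. By (1), the set
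$$\bigcap_{\alpha\in s}\bigl(R_\alpha\cap[\theta(c,a_\alpha)]\bigr)$$
is positive. By (2), it is contained in $\bigcap_{\alpha\in s}Z_\alpha$. ∎

## 5. The ultrafilter, and proof of (a)

**The first stage.** By Lemma 3, partition $I$ into large sets $P_{n,s}$, for $n<\omega$ and finite $s\subseteq\lambda$. For $n<\omega$ and $\alpha<\lambda$, put
$$I_n=\bigcup_sP_{n,s},\qquad E_\alpha=\bigcup_n\ \bigcup_{s\ni\alpha}P_{n,s}.$$
Each point of $I$ lies in exactly one $I_n$ and in finitely many $E_\alpha$. Let $B_0$ be the algebra generated by all the $I_n$ and $E_\alpha$.

For each $n$, the set $I_n$ and all the $E_\alpha$ generate an ultrafilter $u_n$ of $B_0$. Each member of $u_n$ contains some $P_{n,s}$, and so is large. Put $B_0^+=\bigcup_nu_n$. This makes $B_0$ a stage, which is c.c.c. by the pigeonhole principle.

Let $U_0$ be the ultrafilter of $B_0$ generated by all the $E_\alpha$ and all the $I\setminus I_n$. It is positive, since each of its members lies in $u_n$ for all but finitely many $n$.

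**The recursion.** List the subsets of $I$ as $(X_\xi)_{\xi<2^\lambda}$. Consider the pairs $(M,p)$ in which $M$ is a model of a low theory with universe $\omega$, and $p(x)$ is a set of at most $\lambda$ formulas in one variable over $M^I$. Up to renaming symbols there are $2^\lambda$ such pairs. List them as $(M_\xi,p_\xi)_{\xi<2^\lambda}$.

We build a continuous $\le$-chain of c.c.c. stages $(B_\xi)_{\xi\le2^\lambda}$, with $|B_\xi|\le\lambda+|\xi|$, and an increasing chain of positive ultrafilters $U_\xi$ of $B_\xi$. At limits, take unions and use Lemma 4. To pass from $\xi$ to $\xi+1$:

1. Use Lemma 5 to adjoin $X_\xi$ and all the sets $[\psi(a)]$, computed in $M_\xi$, where $a$ is a tuple of parameters occurring in $p_\xi$. The resulting stage has size at most $\lambda+|\xi|<2^\lambda$. Extend $U_\xi$ to a positive ultrafilter $w$ of it.
2. If $[\exists x\bigwedge q]\in w$ for all finite $q\subseteq p_\xi$, extend the stage and the ultrafilter once more by Lemma 6. Otherwise do nothing further.

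The last stage is a c.c.c. stage whose algebra is $\mathcal P(I)$. Its ultrafilter $U=U_{2^\lambda}$ contains every $E_\alpha$, so it is a regular ultrafilter on $I$.

**Proof of (a).** By (K), we may assume that $M$ has universe $\omega$. Take a $1$-type over at most $\lambda$ elements of $M^I/U$, and choose representatives of its parameters. This gives one of the listed pairs $(M_\xi,p_\xi)$. By Łoś's theorem, $[\exists x\bigwedge q]\in U$ for all finite $q\subseteq p_\xi$. These sets belong to the algebra formed in item 1 at step $\xi$, and $w$ is the restriction of $U$ to that algebra. So Lemma 6 was applied, and the class of the resulting function $c$ realizes the type. ∎

## 6. Proof of (b)

From now on, "positive" refers to the last stage. We first note:
$$\text{for every } X\in U \text{ there is } n \text{ such that } X\cap I_n \text{ is positive.}\tag{3}$$
Indeed, $X$ has a reduct $R\in B_0^+$, and $R\in u_n$ for some $n$. Then $R\cap I_n\in B_0^+$, so $R\cap I_n\cap X$ is positive.

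Suppose that $\varphi(x,y)$ has dividing chains of every finite length.

**Trees of parameters.** For each $n$, take a dividing chain of length $n+1$. For some $k_n<\omega$, each instance of dividing in this chain is witnessed by an indiscernible sequence of length $\omega_1$ along which $\varphi$ is $k_n$-inconsistent. Copy these sequences by automorphisms, level by level, so that every branch has the type of the original chain. This gives tuples $b^n_\eta$, for $\emptyset\ne\eta\in\omega_1^{\le n+1}$, such that:

- the formulas $\varphi(x,b^n_\eta)$ along any branch are consistent;
- for each $\rho\in\omega_1^{\le n}$, any $k_n$ of the formulas $\varphi(x,b^n_{\rho^\frown\alpha})$, $\alpha<\omega_1$, are inconsistent.

By (K), we may assume that $M$ contains all these tuples.

**An eventually increasing sequence of nodes.** By recursion on $\alpha<\omega_1$, we choose $\rho_\alpha(n)\in\alpha^{\le n}$ for all $n<\omega$. Writing $\eta_\alpha(n)=\rho_\alpha(n)^\frown\alpha$, we require:

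(i) $n-|\rho_\alpha(n)|\to\infty$ as $n\to\infty$;

(ii) if $\beta<\alpha$, then $\eta_\beta(n)$ is an initial segment of $\rho_\alpha(n)$ for all but finitely many $n$.

Put $\rho_0(n)=\emptyset$. For $\alpha>0$, list $\alpha$ as $\{\beta_j:j<\omega\}$, allowing repetitions. Let $m(n)$ be the largest $m\le n$ such that the nodes $\eta_{\beta_j}(n)$, $j<m$, are pairwise comparable and have length at most $n-m$. Let $\rho_\alpha(n)$ be the union of these $m(n)$ nodes. By the induction hypothesis, each fixed $m$ qualifies for all sufficiently large $n$. So $m(n)\to\infty$, which gives (i) and (ii).

**The omitted type.** For $i\in I_n$, put $a_\alpha(i)=b^n_{\eta_\alpha(n)}$. Given finitely many $\alpha$, the nodes $\eta_\alpha(n)$ lie on one branch for all but finitely many $n$, by (ii). Since no $I_n$ belongs to $U$, the set
$$\{\varphi(x,a_\alpha/U):\alpha<\omega_1\}$$
is finitely satisfiable in $M^I/U$.

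Suppose that $c/U$ realizes it. By (3), choose $n_\alpha$ such that $Z_\alpha=[\varphi(c,a_\alpha)]\cap I_{n_\alpha}$ is positive. The finitely many entries of $\rho_\alpha(n_\alpha)$ are below $\alpha$. By Fodor's lemma, they are below one fixed countable ordinal for uncountably many $\alpha$. Hence there are $n$ and $\rho$ such that $n_\alpha=n$ and $\rho_\alpha(n)=\rho$ for uncountably many $\alpha$.

By the chain condition, for some $k_n$ of these indices $\alpha$ the sets $Z_\alpha$ have a common point $i$. Then $c(i)$ satisfies $\varphi(x,b^n_{\rho^\frown\alpha})$ for $k_n$ distinct values of $\alpha$, a contradiction.

So $M^I/U$ omits a type over at most $\aleph_1$ parameters, and is not $\aleph_2$-saturated. This completes the proof of the Theorem. ∎

**Remark.** The proof of (a) uses only simplicity and the bound on dividing chains when $x$ is a single variable. The proof of (b) allows $x$ to be a finite tuple. The Theorem therefore holds under either convention for $x$ in the definition of lowness.
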